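\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[Equigeodesic vectors and Ricci flat homogeneous Finsler spaces]{Equigeodesic vectors and Ricci flat homogeneous Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

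\begin{abstract}
A vector in the Lie algebra of $G$ is called equigeodesic for a class of $G$-invariant metrics on $G/H$ if it generates a geodesic of every metric in that class. We show that a nonzero vector with a compact adjoint orbit is equigeodesic for the class of invariant Finsler metrics with nonpositive Ricci curvature. We also prove two rigidity theorems. Firstly, every Ricci flat homogeneous Finsler space is the quotient of a Minkowski space by a group of translations. This extends the Alekseevskii--Kimel'fel'd theorem to Finsler geometry, with no assumption on reversibility, S-curvature or the type of the metric. Secondly, the same conclusion holds for every aspherical homogeneous Finsler space with nonnegative Ricci curvature. As an application, we determine the invariant Einstein Finsler metrics on all noncompact homogeneous manifolds of Lie groups with polynomial growth.
\end{abstract}

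\maketitle

\section{Introduction}

A Finsler metric $F$ is called {\it Einstein} if its Ricci curvature satisfies $\Ric=cF^2$ for a function $c$ on the manifold. It is called {\it Ricci flat} if $c=0$. On a homogeneous space $c$ is a constant. In homogeneous Riemannian geometry, the case $c=0$ was settled in 1975 by D.V. Alekseevskii and B.N. Kimel'fel'd, who proved that the metric must be flat \cite{AK}. Curvatures of homogeneous Finsler spaces have been studied by many authors (see \cite{De,DX} and the references there), but the counterpart of this basic theorem has been missing.

This paper answers the following question.
\medskip

\noindent{\bf Question}\quad{\it Must a Ricci flat homogeneous Finsler space be locally Minkowski?}
\medskip

As far as we know, only special cases were known. For Berwald metrics, Szab\'o's theorem \cite{Sz} reduces the question to \cite{AK}. For Randers metrics, a positive answer follows from the theorem of S. Deng and Z. Hu that a Ricci quadratic homogeneous Randers space is Berwald \cite{DH}. For general Finsler metrics, L. Huang proved that the Ricci curvature of a left invariant metric on a non-Abelian nilpotent group takes both signs \cite{Hu}.

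The usual Riemannian proof applies the Cheeger--Gromoll splitting theorem \cite{CG}, and then Bochner's theorem \cite{Bo} on the compact factor. It meets two difficulties in Finsler geometry. The splitting theorem of S. Ohta \cite{Oh} assumes a bound on a weighted Ricci curvature. This involves the S-curvature, which need not vanish on a homogeneous space. Moreover, a line does not split $F$ as a product, so there is no factor to which one could pass.

In related work, M. Xu and J. Tan \cite{XT} study all invariant Finsler metrics on $G/H$ at once, through {\it equigeodesics}. These are homogeneous geodesics whose existence is dictated by the Lie algebra and not by the choice of the metric (the Riemannian notion goes back to \cite{CGN}). In \cite{XT} they are used to characterize symmetric spaces, and curvature bounds are not considered. Our test directions for the Ricci curvature generate equigeodesics for the class of metrics with $\Ric\leq0$. Along them, the Ricci flat equation for $F$ implies the Ricci flat equation for a Riemannian metric.

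Our main result is the following.
\medskip

\noindent{\bf Theorem A}\quad{\it Let $(M,F)$ be a connected homogeneous Finsler space with $\Ric\equiv0$. Then $(M,F)$ is isometric to the quotient of a Minkowski space by a discrete group of translations.}
\medskip

Here, and throughout the paper, $F$ is smooth and strongly convex away from the zero section, and it need not be reversible. We call a metric {\it flat} if it is locally Minkowski.

A manifold is {\it aspherical} if its universal cover is contractible. For such manifolds, half of the hypothesis is enough.
\medskip

\noindent{\bf Theorem B}\quad{\it Let $(M,F)$ be a connected aspherical homogeneous Finsler space with $\Ric\geq0$. Then $(M,F)$ is isometric to the quotient of a Minkowski space by a discrete group of translations.}
\medskip

In particular, every non-flat left invariant Finsler metric on a connected solvable Lie group has a direction of negative Ricci curvature. For Riemannian metrics, this follows from J. Milnor's theorem on the scalar curvature \cite{Mi}.

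The strategy for Theorem A is as follows. The inequality $\Ric\geq0$ forces the isometry group to have polynomial growth, so its Lie algebra contains nonzero vectors with compact adjoint orbits. The inequality $\Ric\leq0$ makes these vectors equigeodesic, and their osculating Riemannian metrics turn out to be Ricci flat (Theorem \ref{thm-equi}). Riemannian geometry then shows that $M$ is aspherical (Theorem \ref{thm-asph}), which reduces Theorem A to Theorem B.

For Theorem B, we first show that every line is a gradient curve of a function with zero Hessian (Theorem \ref{thm-line}). We then average over a torus of rotations and show that every geodesic in the universal cover is a line. The first part adapts J.-H. Eschenburg's maximum principle from the Lorentzian splitting theorem \cite{Es} (see also \cite{AGH}). The second part borrows from the theory of minimal geodesics and stable norms \cite{Ma,BI}.

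As an application, we extend Huang's nonexistence result for Einstein metrics from nilpotent groups to all groups of polynomial growth.
\medskip

\noindent{\bf Theorem C}\quad{\it Let $G$ be a connected Lie group of polynomial growth which acts almost effectively on $G/H$, with $H$ compact. Suppose that $G/H$ is noncompact or has an infinite fundamental group. Then every $G$-invariant Einstein Finsler metric on $G/H$ is flat. Such a metric exists if and only if $G/H$ has a flat $G$-invariant Riemannian metric.}
\medskip

The structure of homogeneous Einstein Finsler spaces with $c<0$ and exponential growth is not addressed here.

Section 2 collects the facts we quote. Section 3 discusses equigeodesic vectors for metrics with $\Ric\leq0$. Section 4 proves that Ricci flat homogeneous Finsler spaces are aspherical. Section 5 studies lines when $\Ric\geq0$. Theorem B is proved in Section 6, and Theorems A and C in Section 7.

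\section{Preliminaries}

All manifolds are connected and have dimension $n\geq2$. Our references for Finsler geometry are \cite{BCS,Sh}.

\subsection{Spray and Ricci curvature}
Let $L=\frac12F^2$, and let $g_y=(L_{y^iy^j})$ be the fundamental tensor. Geodesics solve $\ddot x^i+2\mathrm{G}^i(x,\dot x)=0$, where
\begin{equation}\label{spray}
\mathrm{G}^i=\tfrac12g^{il}T_l,\qquad T_l=L_{x^ky^l}y^k-L_{x^l}.
\end{equation}
The Riemann curvature $R_y$ has the coefficients
\begin{equation}\label{curv}
R^i_k=2\mathrm{G}^i_{x^k}-y^j\mathrm{G}^i_{x^jy^k}+2\mathrm{G}^j\mathrm{G}^i_{y^jy^k}-\mathrm{G}^i_{y^j}\mathrm{G}^j_{y^k},
\end{equation}
and $\Ric(y)=\tr R_y$.

A nowhere vanishing vector field $X$ defines the {\it osculating Riemannian metric} $g_X$. It also defines a torsion free connection $D^X$, the Chern connection with reference vector $X$. Along a geodesic $c(t)$, the covariant derivative $D_t$ preserves $g_{\dot c}$, and the Jacobi equation is $D_t^2J+R_{\dot c}J=0$. A Killing field restricts to a Jacobi field along every geodesic.

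We need the following theorem of H. Akbar-Zadeh \cite{AZ} (see also \cite[Section 12.4]{BCS}).

\begin{theorem}\label{thm-AZ}
Let $(M,F)$ be forward and backward complete, with $R\equiv0$. If the Cartan tensor and its vertical derivative are bounded on unit vectors, then $F$ is locally Minkowski.
\end{theorem}

\subsection{Hessian and Riccati equation}
Let $F^*$ be the dual norm. For a smooth function $u$ with $du\neq0$, the gradient $\nabla u$ is the Legendre transform of $du$. The Hessian of $u$ is
$$\Hess u=\big(u_{ij}-\Gamma^k_{ij}(x,\nabla u)u_k\big)dx^idx^j=g_{\nabla u}(D^{\nabla u}_{\,\cdot}\nabla u,\cdot),$$
where $\Gamma^k_{ij}$ are the coefficients of the Chern connection. Its trace with respect to $g_{\nabla u}$ has the form
\begin{equation}\label{Q}
Q(u)=a^{ij}(x,du)u_{ij}+a^0(x,du).
\end{equation}
The coefficients are smooth for $du\neq0$, and $(a^{ij})$ is positive definite. The operator $Q$ involves no measure. It differs from the Finsler Laplacian by an S-curvature term.

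If $F^*(du)\equiv1$, the integral curves of $\nabla u$ are unit speed geodesics. Along them, the self-adjoint operator $S=D^{\nabla u}\nabla u$ satisfies
\begin{equation}\label{riccati}
D_tS+S^2+R_{\nabla u}=0.
\end{equation}
When $\Ric\geq0$, taking the trace gives
\begin{equation}\label{comparison}
Q(d(q,\cdot))\leq\frac{n-1}{d(q,\cdot)},\qquad Q(-d(\cdot,q))\geq-\frac{n-1}{d(\cdot,q)},
\end{equation}
wherever these distance functions are smooth.

\subsection{Homogeneous Finsler space}
A homogeneous Finsler space can be presented as $M=G/H$, where $G$ is the identity component of its isometry group and $H$ is the compact isotropy group at a point $o$ \cite{De}. We regard the vectors of $\fg=\mathrm{Lie}(G)$ as Killing fields.

Fix a $G$-invariant Riemannian metric $g_0$. Since the indicatrix at $o$ is compact, all the inner products $g_y$ are uniformly equivalent to $g_0$. So $F$ is forward and backward complete. For the same reason, its injectivity radius is positive and the boundedness assumption of Theorem \ref{thm-AZ} holds. The universal cover of $M$ is again homogeneous.

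\begin{lemma}\label{lem-volume}
If a homogeneous Finsler space has $\Ric\geq0$, then its balls of radius $r$ have $g_0$-volume at most $Cr^n$.
\end{lemma}

\begin{proof}
Let $c(t)$ be a minimizing unit speed geodesic from $o$. Consider Jacobi fields $J_1,\dots,J_{n-1}$ with $J_i(0)=0$, whose initial derivatives are orthonormal and orthogonal to $\dot c$. By (\ref{comparison}), they span a $g_{\dot c(t)}$-volume at most $t^{n-1}$. Now use the uniform equivalence of $g_{\dot c(t)}$ with $g_0$, and integrate in polar coordinates.
\end{proof}

\subsection{Lie groups of polynomial growth}
A Lie algebra $\fg$ is of {\it type R} if all eigenvalues of $\ad X$ are purely imaginary for every $X\in\fg$. Its Levi subalgebras are then compact.

Let $\fs$ be solvable of type R, with nilradical $\fu$. Write $\ad_sA$ for the semisimple part of $\ad A$. There is a linear complement $\fa$ of $\fu$ such that $(\ad_sA)\fa=0$ for all $A\in\fa$. The {\it nilshadow} $\fs_N$ is the vector space $\fs$ with the nilpotent bracket
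$$[X,Y]_N=[X,Y]-(\ad_sX_\fa)Y+(\ad_sY_\fa)X.$$
The next theorem is due to Y. Guivarc'h \cite{Gu}, and its first part also to J. Jenkins \cite{Je}. See \cite{DER,Br} for the formulation with the nilshadow.

\begin{theorem}\label{thm-growth}
{\rm(1)} A connected Lie group has polynomial growth if and only if its Lie algebra is of type R.

{\rm(2)} In a simply connected solvable Lie group with Lie algebra $\fs$ of type R, the volume of large balls is comparable to $r^\nu$. Here $\nu=\sum_{i\geq1}\dim C^i$, and $\fs_N=C^1\supset C^2\supset\cdots$ is the lower central series of the nilshadow.
\end{theorem}

In particular, $\nu\leq\dim\fs$ forces $\fs_N$ to be Abelian. This means that $\fa$ and $\fu$ are Abelian subalgebras, and that $\fa$ acts on $\fu$ by semisimple operators.

\begin{lemma}\label{lem-ideal}
Let $G$ be a connected Lie group with $\fg$ of type R, and let $W$ be a minimal nonzero ideal of $\fg$. Then the group $\Ad(G)|_W$ is compact.
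\end{lemma}

\begin{proof}
Let $\fr$ be the radical of $\fg$. The ideal $[\fg,\fr]$ acts trivially on every irreducible $\fg$-module, and in particular on $W$. So $\fr$ acts on $W$ by commuting elements of the division algebra $\mathrm{End}_\fg(W)$. These elements lie in a subfield isomorphic to $\RR$ or $\mathbb{C}$, and their eigenvalues are imaginary. Hence the radical of $G$ acts on $W$ trivially or through a circle. Finally, $G$ is the product of its radical and a compact Levi subgroup.
\end{proof}

\section{Equigeodesic vectors for metrics with nonpositive Ricci curvature}

Following \cite{XT}, we call $Z\in\fg$ an {\it equigeodesic vector} for a class of $G$-invariant Finsler metrics on $G/H$ if $\exp tZ\cdot o$ is a geodesic of every metric in the class. For example, a nonzero central vector is equigeodesic for the class of all invariant metrics. The groups we meet may have no center, so we need a larger supply of such vectors.

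\subsection{The osculating metric of a Killing field}

\begin{lemma}\label{lem-osc}
Let $Z$ be a nowhere vanishing Killing field on an open set of a Finsler manifold. Put $\phi=F(Z)$ and $\hat g=g_Z$, and let $\widehat{\Ric}$ be the Ricci tensor of $\hat g$. Then we have the following:
\begin{enumerate}
\item locally, $|\Ric(Z)-\widehat{\Ric}(Z,Z)|\leq C|d\phi|$;
\item if $\phi$ is constant, the integral curves of $Z$ are geodesics of $F$;
\item if $Z$ is parallel for $\hat g$, then $\Ric(Z+w)=\widehat{\Ric}(w,w)+O(|w|^3)$ as $w\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $Z=\partial_{x^1}$. Then $L$ and $\hat L=\frac12\hat g_{ij}y^iy^j$ do not depend on $x^1$. We put a hat on every quantity derived from $\hat L$, and write $y=Z+w$.

By homogeneity, $L$ and $\hat L$ have the same $2$-jet in $y$ at $w=0$. So $\Lambda=L-\hat L$ and all its $x$-derivatives are $O(|w|^3)$. Since $\Lambda_{x^1}=0$,
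$$T_l-\hat T_l=\Lambda_{x^ky^l}w^k-\Lambda_{x^l}=O(|w|^3).$$
By (\ref{spray}), the difference $\mathrm{E}^i=\mathrm{G}^i-\hat{\mathrm{G}}^i$ satisfies
\begin{equation}\label{diff}
\mathrm{E}^i=\tfrac12\big(g^{il}(x,y)-\hat g^{il}(x)\big)\hat T_l+O(|w|^3).
\end{equation}
Here the bracket vanishes at $w=0$, and $\hat T_l(x,Z)=-\phi\,\phi_{x^l}$. Therefore, at $y=Z$,
$$\mathrm{E}^i=0,\qquad \mathrm{E}^i_{y^k}=O(|d\phi|),\qquad \mathrm{G}^i=\hat{\mathrm{G}}^i=O(|d\phi|).$$
The last relation proves (2).

For (1), compare the four terms of (\ref{curv}) for $L$ and $\hat L$ at $y=Z$. The first terms agree, because $\mathrm{E}(x,Z)=0$ for all $x$. The second terms vanish, because nothing depends on $x^1$. The third terms are $O(|d\phi|)$, and the fourth terms differ by $O(|d\phi|)$. This proves (1).

Now suppose that $Z$ is parallel for $\hat g$. Then $\hat\Gamma^i_{1k}=0$, so $\hat{\mathrm{G}}^i$ and $\hat T_l$ are quadratic forms in $w$. By (\ref{diff}), $\mathrm{E}=O(|w|^3)$. In the second term of (\ref{curv}) we may replace $y^j$ by $w^j$. Each of the four terms of $R^i_k-\hat R^i_k$ is then $O(|w|^3)$. Since $Z$ is parallel, $\widehat{\Ric}(Z+w,Z+w)=\widehat{\Ric}(w,w)$, and (3) follows.
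\end{proof}

\subsection{A criterion for equigeodesic vectors}

\begin{theorem}\label{thm-equi}
Let the connected Lie group $G$ act almost effectively on $G/H$, and let $Z\in\fg\backslash\{0\}$ have a compact adjoint orbit. Then $Z$ is an equigeodesic vector for the class of $G$-invariant Finsler metrics with $\Ric\leq0$. For every metric $F$ in this class, we have the following:
\begin{enumerate}
\item $F(Z)$ is a positive constant, $Z$ is parallel for $g_Z$, and $\Ric(Z)=0$;
\item $g_Z$ is complete and has a cocompact isometry group;
\item if $F$ is Ricci flat, then so is $g_Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The value of $\phi=F(Z)$ at $g\cdot o$ is the $F$-length of $\Ad(g^{-1})Z$ at $o$. The orbit of $Z$ is compact, so $\phi$ attains a positive maximum.

Near a maximum point, $Z$ is a Killing field of $\hat g=g_Z$, with $\hat g$-length $\phi$. The Riemannian Bochner formula and (1) of Lemma \ref{lem-osc} give
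\begin{equation}\label{bochner}
\tfrac12\hat\Delta\phi^2=|\hat\nabla Z|^2-\widehat{\Ric}(Z,Z)\geq|\hat\nabla Z|^2-\Ric(Z)-C|d\phi|.
\end{equation}
Since $\Ric\leq0$, we get $\hat\Delta\phi^2\geq-C'|d\phi^2|$. By Hopf's strong maximum principle, $\phi$ is constant near this point. So the set of maximum points is open and closed, and $\phi$ is constant on $G/H$. Now (\ref{bochner}) gives $\hat\nabla Z=0$ and $\Ric(Z)=0$. This proves (1). By (2) of Lemma \ref{lem-osc}, $Z$ is a geodesic vector for $F$.

The metric $g_Z$ is uniformly equivalent to an invariant Riemannian metric, so it is complete. It is preserved by the stabilizer $G_Z$ of $Z$, and $G/G_Z\cong\Ad(G)Z$ is compact. This proves (2).

Finally, (3) follows from (3) of Lemma \ref{lem-osc}.
\end{proof}

\section{Topology of a Ricci flat homogeneous Finsler space}

The metric $g_Z$ in Theorem \ref{thm-equi} need not be homogeneous. However, $Z$ can be chosen so that $g_Z$ keeps enough symmetry for the following theorem.

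\begin{theorem}\label{thm-asph}
A simply connected Ricci flat homogeneous Finsler space is contractible.
\end{theorem}

\begin{proof}
Write $M=G/H$ as in Section 2.3. By Lemma \ref{lem-volume}, $G$ has polynomial growth, so $\fg$ is of type R. Let $W$ be a minimal nonzero ideal of $\fg$. By Lemma \ref{lem-ideal}, Theorem \ref{thm-equi} applies to every $Z\in W\backslash\{0\}$.

Let $K\supset H$ be a maximal compact subgroup of $G$. The Cartan--Iwasawa--Malcev decomposition \cite[Chapter XV]{Ho} provides a $K$-equivariant homotopy equivalence $\pi:M\to K/H$. Put $m=\dim K/H$. We only need to prove $m=0$.

{\bf Claim 1}: for each $Z\in W\backslash\{0\}$, there is an isometry $(M,g_Z)=\RR^k\times N$, in which $N$ is a closed simply connected Ricci flat manifold of dimension $m$. Every Killing field of $g_Z$ is tangent to the factor $\RR^k$.

By Theorem \ref{thm-equi} and the splitting theorem \cite{CG}, $(M,g_Z)=\RR^k\times N$, where $N$ is Ricci flat and contains no line. The isometry group splits accordingly, so it acts cocompactly on $N$. A complete noncompact manifold with a cocompact isometry group contains a line. Hence $N$ is compact. It is simply connected, so by Bochner's theorem it has no nonzero Killing field. Finally, $N$ and $K/H$ are homotopy equivalent closed manifolds, so they have the same dimension. This proves Claim 1.

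{\bf Claim 2}: $m\leq3$.

Assume $m\geq4$. Let $\mathfrak{k}'$ be an ideal of $\mathrm{Lie}(K)$ complementary to the kernel of the action on $K/H$. Then $\dim\mathfrak{k}'\geq4$, so a Cartan subalgebra $\mathfrak{t}$ of $\mathfrak{k}'$ has dimension at least $2$.

An irreducible $\mathfrak{t}$-submodule of $W$ has dimension at most $2$, so it is annihilated by some $Y\in\mathfrak{t}\backslash\{0\}$. Choose a nonzero $Z$ in this submodule. Then $[Y,Z]=0$, so $Y$ is a Killing field of $g_Z$.

By Claim 1, the flow of $Y$ acts only on the factor $\RR^k$. It is relatively compact, so it fixes a point $q\in\RR^k$. Thus $Y$ vanishes on $\{q\}\times N$. The restriction of $\pi$ to $\{q\}\times N$ is a homotopy equivalence between closed manifolds, so it is surjective. By the equivariance of $\pi$, $Y$ vanishes on all of $K/H$. This contradicts $Y\in\mathfrak{k}'\backslash\{0\}$, and proves Claim 2.

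A Ricci flat Riemannian manifold of dimension at most $3$ is flat. Since $N$ is closed and simply connected, it must be a point. So $m=0$.
\end{proof}

\section{Lines and parallel functions}

In this section, $(M,F)$ is a homogeneous Finsler space with $\Ric\geq0$. A {\it line} is a geodesic $c:\RR\to M$ with $d(c(s),c(t))=t-s$ for all $s<t$.

\begin{definition}
A smooth function $b$ on $M$ is called parallel if $F^*(db)\equiv1$ and $\Hess b\equiv0$.
\end{definition}

\subsection{Existence of parallel functions}

\begin{theorem}\label{thm-line}
For every line $c$, there is a parallel function $b$ with $\nabla b(c(t))=\dot c(t)$.
\end{theorem}

\begin{proof}
Consider the Busemann functions
$$b_+(x)=\lim_{t\to\infty}\big(t-d(x,c(t))\big),\qquad b_-(x)=\lim_{t\to\infty}\big(d(c(-t),x)-t\big).$$
The triangle inequality gives $b_\pm(x')-b_\pm(x)\leq d(x,x')$ and $b_+\leq b_-$. Also $b_\pm(c(t))=t$.

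For each $x\in M$, limits of minimizing segments provide a forward ray $\sigma_+$ and a backward ray $\sigma_-$. They have unit speed, and satisfy $\sigma_\pm(0)=x$ and $b_\pm(\sigma_\pm(\pm r))=b_\pm(x)\pm r$ for $r\geq0$. For $r\geq1$, put
$$u_+^r=b_+(x)+r-d(\cdot,\sigma_+(r)),\qquad u_-^r=b_-(x)-r+d(\sigma_-(-r),\cdot).$$
These functions are smooth near $x$, and $F^*(du^r_\pm)=1$ there. They satisfy $u_+^r\leq b_+$ and $u_-^r\geq b_-$, with equality at $x$. By (\ref{comparison}), at $x$ we have
\begin{equation}\label{barrier}
Q(u_+^r)\geq-\frac{n-1}{r},\qquad Q(u_-^r)\leq\frac{n-1}{r}.
\end{equation}
Moreover, $u_+^r$ increases with $r$ and $u_-^r$ decreases with $r$. So we can compare them with the functions defined by a fixed $r$ below the injectivity radius. In a coordinate chart, this gives
\begin{equation}\label{semi}
\partial^2u_+^r(x)\geq-C,\qquad\partial^2u_-^r(x)\leq C,
\end{equation}
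where $C$ is independent of $r$ and locally independent of $x$.

{\bf Claim 1}: $b_+=b_-$.

Put $f=b_--b_+\geq0$, and assume $f\not\equiv0$. The zero set of $f$ is nonempty. So there are coordinates $\zeta$ and a closed ball $\{|\zeta|\leq\varrho\}$ on which $f$ vanishes at exactly one point $x_0$, with $x_0$ on the boundary. Let $B$ be a closed ball in the chart, centered at $x_0$ and of radius less than $\varrho/2$. Put $h=e^{-\lambda|\zeta|^2}-e^{-\lambda\varrho^2}$.

For small $\epsilon>0$, the function $f-\epsilon h$ is positive on $\partial B$ and zero at $x_0$. So it attains its minimum over $B$ at an interior point $x$. The smooth function $u_-^r-u_+^r-\epsilon h$ then has a local minimum at $x$. Hence, at $x$,
$$du_-^r-du_+^r=\epsilon\,dh,\qquad\partial^2u_-^r-\partial^2u_+^r\geq\epsilon\,\partial^2h.$$
Take $\epsilon$ so small that $\epsilon|\partial^2h|\leq1$ on $B$. Together with (\ref{semi}), this bounds $\partial^2u_+^r(x)$ from both sides, by a constant independent of $\lambda$, $\epsilon$ and $r$.

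The coefficients in (\ref{Q}) are Lipschitz on the unit covectors over $B$. So (\ref{barrier}) gives
$$\frac{2(n-1)}{r}\geq Q(u_-^r)-Q(u_+^r)\geq\epsilon\big(a^{ij}(x,du_-^r)h_{ij}-C_1|dh|\big),$$
with $C_1$ independent of $\lambda$, $\epsilon$ and $r$. Since $|\zeta|\geq\varrho/2$ on $B$, we may fix $\lambda$ at the outset so large that the last bracket has a positive lower bound on $B$. Letting $r\to\infty$ gives a contradiction. This proves Claim 1.

{\bf Claim 2}: $b=b_+=b_-$ is a parallel function.

By (\ref{semi}), $b$ is locally semiconvex and semiconcave, so it is $C^{1,1}$. At each $x$ we have $du_+^r=db=du_-^r$. Hence $F^*(db)=1$, and $\sigma_\pm$ join to a line $\sigma$ through $x$ with $\dot\sigma=\nabla b$.

Along $\sigma$, the Hessians of $u_-^r$ decrease with $r$, and they are bounded below by those of $u_+^r$. So both families converge, to limits $S_-\geq S_+$. By (\ref{barrier}), $\tr S_-\leq0\leq\tr S_+$. Thus $S_-=S_+$, and this common limit $S$ is trace free.

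The limit $S$ solves (\ref{riccati}) along $\sigma$. Taking the trace gives $\tr S^2+\Ric(\dot\sigma)=0$, so $S=0$.

Wherever $b$ is twice differentiable, $\Hess u_+^r\leq\Hess b\leq\Hess u_-^r$. Therefore
$$b_{ij}=\Gamma^k_{ij}(x,\nabla b)b_k$$
almost everywhere. The right side is continuous, so $b$ is $C^2$. Repeating this argument shows that $b$ is smooth. This proves Claim 2.

Finally, $b(c(t))=t$ implies $\nabla b(c(t))=\dot c(t)$.
\end{proof}

\subsection{Geometry of a parallel function}

\begin{lemma}\label{lem-parallel}
Let $b$ be a parallel function, $X=\nabla b$, and $\varphi_t$ the flow of $X$. Then we have the following:
\begin{enumerate}
\item the integral curves of $X$ are lines, and $R_X=0$;
\item along these lines, $D_tJ=[X,J]$ for every vector field $J$, and $d\varphi_t$ is the parallel translation;
\item there are constants $\delta_0,C>0$, independent of $b$, such that
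$$d(o,x)\leq b(x)-b(o)+C\delta^2s$$
whenever $s>0$, $0<\delta\leq\delta_0$ and $d(\varphi_s(o),x)\leq\delta s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b(x')-b(x)\leq d(x,x')$, with equality along the integral curves of $X$. So these curves are lines. Since $D^XX=0$, (\ref{riccati}) gives $R_X=0$. This proves (1). Since $D^X$ is torsion free, $D^X_XJ=[X,J]$, which proves (2).

For (3), let $\beta:[0,s]\to M$ be a curve from $\varphi_s(o)$ to $x$ with $F(\dot\beta)\leq\delta$. The curve $\gamma(t)=\varphi_{t-s}(\beta(t))$ joins $o$ to $x$. Its velocity is $X+w$, where $w=d\varphi_{t-s}(\dot\beta)$. By (2), $\varphi_t$ preserves $g_X$, so $|w|\leq C\delta$. The derivative of $F$ at $X$ is $db$, so
$$F(X+w)\leq db(X+w)+C\delta^2.$$
Integrating over $[0,s]$ proves (3).
\end{proof}

\section{Proof of Theorem B}

Passing to the universal cover, we first assume that $M=G/H$ is contractible. We show that every unit covector at $o$ is the differential of a parallel function.

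{\bf Step 1}. We find a model for $(M,F)$.

By Lemma \ref{lem-volume} and Theorem \ref{thm-growth}, $\fg$ is of type R. Since $M$ is contractible, $H$ is a maximal compact subgroup of $G$. So $H$ contains a Levi subgroup, and the radical of $G$ acts transitively on $M$.

Let $\fr$ be the radical of $\fg$. A vector in $\fh\cap[\fr,\fr]$ is both $\ad$-semisimple and $\ad$-nilpotent. Hence it is central, and it vanishes because the action is effective. So there is a subspace $\fs\supset[\fr,\fr]$ complementary to $\fr\cap\fh$ in $\fr$, and $\fs$ is an ideal of $\fr$. All orbits of the simply connected group with Lie algebra $\fs$ are open. Since $M$ is simply connected, this group acts simply transitively.

By Lemma \ref{lem-volume}, its growth degree is at most $n=\dim\fs$. By Theorem \ref{thm-growth}, $\fs=\fa\ltimes\fu$, where $\fa$ and $\fu$ are Abelian. Moreover, $\fa$ acts on $\fu$ by operators $\rho(z)$ which are skew symmetric for some inner product.

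Put $\tau_z=e^{\rho(z)}$, and let $T$ be the closure of $\{\tau_z\mid z\in\fa\}$, which is a torus. We identify $M$ with $\fa\times\fu$ and $o$ with the origin. The group acts by
$$(z_0,v_0)\cdot(z,v)=(z_0+z,\ v_0+\tau_{z_0}v).$$
It preserves a Euclidean norm $|\cdot|$ on $\fa\times\fu$, to which $F$ and all the $g_y$ are uniformly equivalent.

Write covectors as $(p,P)\in\fa^*\times\fu^*$, and let $\mathcal{E}=\frac12F^*(o,\cdot)^2$. At the point $(z,v)$, we have
$$\tfrac12F^*(p,P)^2=\mathcal{E}(p,P\tau_z).$$
The function $\mathcal{E}$ is $C^1$ and uniformly convex. So for $(A,P)\in\fa\times\fu^*$, the equation $\partial_p\mathcal{E}(p,P)=A$ has a unique solution $p=\mathsf{p}(A,P)$. This is the partial Legendre transform used in Routh's reduction. The map $\mathsf{p}$ is continuous and positively $1$-homogeneous, and
\begin{equation}\label{monotone}
\big(\mathsf{p}(A,P)-\mathsf{p}(A',P)\big)(A-A')>0\quad\mbox{for }A\neq A'.
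\end{equation}

{\bf Step 2}. We show that each parallel function $b$ satisfies
\begin{equation}\label{form}
db(z,v)=\big(\mathsf{p}(A,P\tau_z),P\big)
\end{equation}
for a constant pair $(A,P)\in\fa\times\fu^*$.

Let $X=\nabla b$. Since $R_X=0$, a Killing field $J$ has the form $J_0+tJ_1$ along each integral curve of $X$. Here $J_0$ and $J_1$ are parallel along the curve, and $J_1=[X,J]$ by Lemma \ref{lem-parallel}.

The Killing field of $Z\in\fu$ is the constant field $(0,Z)$. It is bounded, so it commutes with $X$ and is parallel along the integral curves of $X$. Hence $X$ and $db$ do not depend on $v$. Since $db$ is closed, its $\fu^*$-component is a constant $P$.

The Killing field of $Y\in\fa$ is $J=(Y,\rho(Y)v)$. Its component $g_X$-orthogonal to the distribution $0\times\fu$ is bounded. This distribution is parallel along the integral curves of $X$. So $J_1=[X,J]$ lies in $0\times\fu$. On the other hand, the $\fa$-component of $[X,J]$ is $-\partial_YX_\fa$, where $X_\fa$ is the $\fa$-component of $X$. Therefore $X_\fa$ is a constant $A$.

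Writing $db=(p,P)$, we have $X_\fa=\partial_p\mathcal{E}(p,P\tau_z)$. This proves (\ref{form}).

Let $\mathcal{C}$ be the set of all pairs $(A,P)$ which arise from parallel functions. By Theorem \ref{thm-line} and Lemma \ref{lem-parallel}, $\mathcal{C}$ corresponds to the set of lines through $o$. So $\mathcal{C}$ is compact. Translating $b$ by $(z,0)$ replaces $(A,P)$ by $(A,P\tau_z)$. Hence $\mathcal{C}$ is invariant under $(A,P)\mapsto(A,P\tau)$ for all $\tau\in T$.

{\bf Step 3}. We average over $T$.

Using the Haar probability measure, define $\kappa:\fa\times\fu^*\to\fa^*\times\fu^*$ by
$$\kappa(A,P)=\big(\bar{\mathsf{p}}(A,P),P\big),\qquad\bar{\mathsf{p}}(A,P)=\int_T\mathsf{p}(A,P\tau)\,d\tau.$$
This map is continuous and positively $1$-homogeneous. By (\ref{monotone}), it is injective. For a linear function $\ell=(p,P)$ on $M$, we write $\ell\tau=(p,P\tau)$. The set $\kappa(\mathcal{C})$ is compact and invariant under $\ell\mapsto\ell\tau$.

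For a parallel function $b$ with the pair $(A,P)$, put $\ell_b=\kappa(A,P)$. We claim that for each $\epsilon>0$ there is a constant $C_\epsilon$, independent of $b$, with
\begin{equation}\label{linear}
|b(x')-b(x)-\ell_b(x'-x)|\leq\epsilon|x'-x|+C_\epsilon,\qquad\forall x,x'\in M.
\end{equation}

Indeed, $b(z,v)=u(z)+P(v)$, where $du(z)=\mathsf{p}(A,P\tau_z)$. The map $z\mapsto\tau_z$ is equidistributed in $T$, and $\mathcal{C}$ is compact. So there is a cube $\Omega\subset\fa$ centered at $0$, independent of $b$ and $z$, such that the mean of $du$ over $z+\Omega$ is within $\epsilon$ of $\bar{\mathsf{p}}(A,P)$. Let $\bar u(z)$ be the mean of $u$ over $z+\Omega$. Then $|d\bar u-\bar{\mathsf{p}}(A,P)|\leq\epsilon$ and $|\bar u-u|\leq C\,\mathrm{diam}\,\Omega$. This proves (\ref{linear}).

{\bf Step 4}. We show that every nonzero linear function $\ell$ on $M$ has a positive multiple in $\kappa(\mathcal{C})$.

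Rescale $\ell$ so that
$$\limsup_{d(x,x')\to\infty}\frac{\ell(x'-x)}{d(x,x')}=1.$$
The isometry $(z,0)$ transforms $\ell$ into $\ell\tau_z$. So for each $\epsilon>0$ there is a constant $C_\epsilon$ with
\begin{equation}\label{upper}
\ell\tau(x'-x)\leq(1+\epsilon)d(x,x')+C_\epsilon,\qquad\forall x,x'\in M,\ \tau\in T.
\end{equation}

Choose minimizing segments of length $L_j\to\infty$ along which $\ell$ increases by $(1+o(1))L_j$. Remove a piece of length $\sqrt{L_j}$ from each end. For a fixed $s>0$, the rest contains a subsegment of length $s$ along which $\ell$ increases by at least $(1-o(1))s$, as $j\to\infty$. Move the initial point of this subsegment to $o$ by an isometry from Step 1, and pass to a subsequence. In the limit, we obtain a line $c_s$ and an element $\theta_s\in T$ with
$$c_s(0)=o,\qquad\ell\theta_s(c_s(s))\geq s.$$

Let $b_s$ be a parallel function for $c_s$, given by Theorem \ref{thm-line}. Put $\mu_s=\ell\theta_s-\ell_{b_s}$. From now on, $o(s)$ refers to the limit $s\to\infty$. Since $b_s(c_s(s))-b_s(o)=s$, (\ref{linear}) gives
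\begin{equation}\label{first}
\mu_s(c_s(s))\geq-o(s).
\end{equation}

Fix a small $\delta>0$, and choose a Euclidean unit vector $e$ with $\mu_s(e)=|\mu_s|$. Put $x=c_s(s)+\delta se$. Apply (\ref{upper}), then (3) of Lemma \ref{lem-parallel}, and then (\ref{linear}). We get
\begin{align*}
\ell\theta_s(x)&\leq d(o,x)+o(s)\leq b_s(x)-b_s(o)+C\delta^2s+o(s)\\
&\leq\ell_{b_s}(x)+C\delta^2s+o(s).
\end{align*}
In other words, $\mu_s(c_s(s))+\delta s|\mu_s|\leq C\delta^2s+o(s)$. Together with (\ref{first}), this gives
$$\limsup_{s\to\infty}|\mu_s|\leq C\delta.$$
Since $\delta$ is arbitrary, $\mu_s\to0$. The set $\kappa(\mathcal{C})$ is compact and $T$-invariant, so it contains $\ell$.

{\bf Step 5}. We finish the proof.

Let $(p,P)$ be any unit covector at $o$, and put $A=\partial_p\mathcal{E}(p,P)$. Then $(A,P)\neq0$, so $\kappa(A,P)\neq0$. By Step 4, there are $\lambda>0$ and $(A',P')\in\mathcal{C}$ with
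$$\kappa(A,P)=\lambda\kappa(A',P')=\kappa(\lambda A',\lambda P').$$
Since $\kappa$ is injective, $(A,P)=\lambda(A',P')$. By (\ref{form}), $(p,P)=\lambda\,db(o)$ for a parallel function $b$. Both covectors have norm $1$, so $\lambda=1$.

Thus every unit vector at $o$ is the gradient of a parallel function. By Lemma \ref{lem-parallel} and homogeneity, $R\equiv0$. By Theorem \ref{thm-AZ}, $F$ is locally Minkowski. Since $M$ is complete and simply connected, it is a Minkowski space.

Finally, let $M$ be any aspherical homogeneous Finsler space with $\Ric\geq0$. Its universal cover is a Minkowski space, whose isometries are affine maps. Each deck transformation commutes with a transitive group of isometries, so it has constant displacement. An affine map with bounded displacement is a translation.

This completes the proof of Theorem B.

\section{Ricci flat and Einstein homogeneous Finsler spaces}

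\begin{proof}[Proof of Theorem A]
The universal cover of $(M,F)$ is homogeneous and Ricci flat. By Theorem \ref{thm-asph}, it is contractible. So $M$ is aspherical, and Theorem B applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F$ be a $G$-invariant Finsler metric on $G/H$ with $\Ric=cF^2$. If $c>0$, the Bonnet--Myers theorem shows that $G/H$ is compact with a finite fundamental group, which is excluded. So $c\leq0$.

By Theorem \ref{thm-growth} and Lemma \ref{lem-ideal}, there is a nonzero $Z\in\fg$ with a compact adjoint orbit. By Theorem \ref{thm-equi}, $\Ric(Z)=0$ and $F(Z)>0$. So $c=0$. By Theorem A, $G/H$ is the quotient of a Minkowski space by translations, and $F$ is flat.

The linear isometries of this Minkowski space form a compact group, so they preserve an inner product. This inner product defines a flat $G$-invariant Riemannian metric on $G/H$. Conversely, a flat Riemannian metric is an Einstein Finsler metric.
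\end{proof}

\begin{remark}
By Theorem A and the last paragraph above, a connected Lie group has a Ricci flat left invariant Finsler metric if and only if it has a flat left invariant Riemannian metric. These groups are described in \cite[Theorem 1.5]{Mi}.
\end{remark}

\end{document}
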